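\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\title[Collapsible polyhedra and configuration spaces]{Collapsible polyhedra and projections between compactifications of configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lambrechts, Turchin, and Voli\'c showed that the projections between the permutohedron, cyclohedron, and associahedron have contractible point preimages. We compactify the configuration space of any smooth manifold by recording directions and an arbitrary set of ratios of distances, and consider all projections that forget ratios. We show that a compact polyhedron is a point preimage of such a projection if and only if it is collapsible. We deduce that all these compactifications are topological manifolds with boundary. For closed manifolds and Euclidean spaces the projections are limits of homeomorphisms, so the Kontsevich-Sinha and Axelrod-Singer compactifications are homeomorphic. The same characterization of preimages holds for maps of face posets.
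\end{abstract}

\maketitle

\section{Introduction}

Let $C_n(M)$ be the space of configurations of $n$ distinct points in a smooth manifold $M\subset\R^m$. When points collide, one can keep track of the directions between them and of the ratios $|x_i-x_j|:|x_k-x_\ell|$. Keeping all directions and a chosen set $R$ of ratios gives a compactification $C_n^R[M]$.\footnote{As usual, the space is compact only if $M$ is. Precise definitions are in Section~\ref{s2}.} For $R'\subset R$ there is a projection
\begin{equation}\label{proj}
\pi_{R,R'}\colon C_n^R[M]\longrightarrow C_n^{R'}[M].
\end{equation}

Three choices of $R$ are well known. The empty set gives the space $C_n\langle M\rangle$ of Kontsevich and Sinha~\cite{Ko,Si}. The set $R_3$ of ratios involving three points gives the Axelrod-Singer compactification $C_n[M]$~\cite{AS,Si}. The set $R_4$ of all ratios gives the leveled compactification of Lambrechts, Turchin, and Voli\'c~\cite{LTV} (see also~\cite{Ga,Ul}). For points on an interval, suitable choices give
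\begin{equation}\label{three}
Perm_n\longrightarrow Cycl_n\longrightarrow Assoc_n .
\end{equation}
The main results of~\cite{LTV} say that the maps~\eqref{three}, their composite, and the corresponding maps of face posets have contractible point preimages, although these need not be disks. Contractibility is also obtained there for $\pi_{R_4,R_3}$. Sinha~\cite{Si} proved that $\pi_{R_3,\emptyset}$ is a homotopy equivalence.

We prove a stronger property for all the projections~\eqref{proj} (see Section~\ref{s3}):

\medskip
\noindent{\bf Theorem~\ref{t1}.} {\it For any $M$ and any $R'\subset R$, the preimage of every point under $\pi_{R,R'}$ is a collapsible compact semialgebraic set.}
\medskip

Thus the dunce hat, which is contractible, never occurs. There is no further restriction on the PL type of a preimage (see Section~\ref{s4}):

\medskip
\noindent{\bf Theorem~\ref{t2}.} {\it Fix $M$. Every collapsible polyhedron is PL homeomorphic to the preimage of a point under $\pi_{R,R'}$, for some $n$ and some $R_3\subset R'\subset R$. The same holds for the compactifications lying between $Perm_n$ and $Assoc_n$.}
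\medskip

A collapsible PL manifold is a ball, while a contractible one need not be. This allows us to replace homotopy equivalences by homeomorphisms (see Section~\ref{s5}):

\medskip
\noindent{\bf Theorem~\ref{t3}.} {\it Every $C_n^R[M]$ is a topological manifold with boundary, with interior $C_n(M)$. If $M$ is diffeomorphic to an open subset of a closed manifold, then every $\pi_{R,R'}$ is a uniform limit of homeomorphisms. In particular, $C_n\langle M\rangle$ is then homeomorphic to $C_n[M]$.}
\medskip

For the maps of face posets, let $P$ and $P'$ be convex polytopes such that the normal fan $\Sigma$ of $P$ refines the normal fan $\Sigma'$ of $P'$. Let $\Pi\colon\Sigma\to\Sigma'$ send a cone to the smallest cone containing it. We prove (see Section~\ref{s6}):

\medskip
\noindent{\bf Theorem~\ref{t4}.} {\it The preimage of every point under $|\Pi|$ is collapsible. Every collapsible polyhedron occurs in this way, with $\Sigma$ and $\Sigma'$ lying between the normal fans of $Perm_n$ and $Assoc_n$ for some $n$.}
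\medskip

Theorems~\ref{t1} and~\ref{t4} contain Theorems~1--4 of~\cite{LTV}. Its cofinality theorem is strengthened in Section~\ref{s7}.

The closest result on collapsibility that we know is due to Balla, Joswig, and Weis~\cite{BJW}, who proved that tight spans of regular subdivisions are collapsible. This covers the preimages of vertices under $|\Pi|$, and we use it for Theorem~\ref{t4}. Together with the cell structures found in~\cite{LTV}, it also gives Theorem~\ref{t1} for the particular maps~\eqref{three}. Our proof of Theorem~\ref{t1} uses no cell structure, which is why $R$ and $R'$ can be arbitrary. For a related contractibility result in logarithmic geometry see~\cite{AT}. Theorem~\ref{t2} rests on van de Vel's cubulation of collapsible polyhedra~\cite{vdV}. Chalopin, Chepoi, and Knauer~\cite{CCK} showed that such cube complexes are realized by hyperplanes cutting a convex set; what we add is a realization by ratios of distances. The proof of Theorem~\ref{t3} adapts M.~Cohen's dual cell argument for simplicial maps~\cite{Co} to semialgebraic maps, which need not be triangulable. The strongest earlier comparison of $C_n\langle M\rangle$ with $C_n[M]$ that we know is Sinha's homotopy equivalence.

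\section{Compactifications and collapses}\label{s2}

\subsection{General construction}\label{ss21}
Throughout, $M\subset\R^m$ is a smooth submanifold without boundary of dimension $d\geq1$. We allow some of the $n$ points to be \emph{pinned} at prescribed distinct positions, and omit this from the notation. For a pair $e=\{i<j\}$ write $x_e=x_j-x_i$. A \emph{ratio} is an ordered pair $r=(e,f)$ of distinct pairs. On $C_n(M)$ define
$$
\theta_e(x)=\frac{x_e}{|x_e|},\qquad s_{(e,f)}(x)=\frac{|x_e|}{|x_e|+|x_f|}.
$$

\begin{definition}
For a set $R$ of ratios, $C_n^R[M]$ is the closure of the image of $C_n(M)$ in
$M^n\times(S^{m-1})^{\binom n2}\times[0,1]^R$
under $x\mapsto\bigl(x,(\theta_e(x))_e,(s_r(x))_{r\in R}\bigr)$. For $R'\subset R$, the map $\pi_{R,R'}$ omits the coordinates in $R\setminus R'$.
\end{definition}

The set $R_3$ consists of the ratios with $e\cap f\neq\emptyset$. The maps $\pi_{R,R'}$ are proper and surjective, and we regard their point preimages as subsets of $[0,1]^R$. The part of $C_n^R[M]$ where the $x_i$ are distinct is $C_n(M)$. If $U\subset M$ is open and contains the pins, then $C_n^R[U]$ is the part of $C_n^R[M]$ lying over $U^n$. So the following lemma, which extends the functoriality proved in~\cite{Si}, reduces local questions to $M=\R^d$.

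\begin{lemma}\label{inv}
A diffeomorphism $\psi\colon M\to M'$ induces homeomorphisms $C_n^R[M]\to C_n^R[M']$ commuting with the projections. They are semialgebraic on each point preimage, and are semialgebraic everywhere if $\psi$ is.
\end{lemma}

\begin{proof}
For $e=\{i<j\}$ define $G_e$ on $C_n^\emptyset[M]$ to be $(\psi(x_j)-\psi(x_i))/|x_e|$ if $x_e\neq0$, and $d\psi_{x_i}(\theta_e)$ otherwise. In the second case $\theta_e$ is tangent to $M$, so $G_e$ never vanishes. Extending $\psi$ locally to a ball in $\R^m$, we have $G_e=\int_0^1d\psi_{x_i+tx_e}(\theta_e)\,dt$ near any point with $x_e=0$. Hence $G_e$ is continuous. The formulas
$$
x_i\mapsto\psi(x_i),\qquad \theta_e\mapsto \frac{G_e}{|G_e|},\qquad
s_{(e,f)}\mapsto\frac{|G_e|s_{(e,f)}}{|G_e|s_{(e,f)}+|G_f|(1-s_{(e,f)})}
$$
extend the map $C_n(M)\to C_n(M')$ continuously, and $\psi^{-1}$ gives the inverse. On a point preimage the $G_e$ are constant, and if $\psi$ is semialgebraic so are the $G_e$.
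\end{proof}

\subsection{Associahedron, cyclohedron, and permutohedron}\label{ss22}
Take points $x_0,\ldots,x_{n+1}$ in $M=\R$, with $x_0=0$ and $x_{n+1}=1$ pinned. Let $I_n^R$ be the open and closed part of the compactification where all $\theta_e=+1$. Then $I_n^\emptyset$ is the closed $n$-simplex, $I_n^{R_3}=Assoc_n$, and $I_n^{R_4}=Perm_n$. By~\cite[Proposition~7.1]{LTV}, one gets $Cycl_n$ by adding to $R_3$ the ratios $(\{0,i\},\{j,n+1\})$, $1\leq i<j\leq n$. The maps~\eqref{three} are therefore restrictions of maps $\pi_{R,R'}$ to unions of point preimages. We say that $I_n^R$ \emph{lies between} $Perm_n$ and $Assoc_n$ if $R\supset R_3$.

\subsection{Collapses of semialgebraic sets}\label{ss23}
Semialgebraic maps are understood to be continuous. We need three standard theorems.

\begin{itemize}
\item[(T)] Given a semialgebraic function $\varphi\colon X\to\R$ on a compact set and finitely many compact semialgebraic subsets of $X$, there is a semialgebraic homeomorphism of $X$ with a polyhedron under which $\varphi$ becomes PL and the subsets become subpolyhedra (\cite{Sh1}; see also~\cite[Theorem~2.2]{Sh2}).
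\item[(H)] Compact polyhedra, each with a finite family of subpolyhedra, are PL homeomorphic if they are semialgebraically homeomorphic (\cite{SY}; see also~\cite[Theorem~2.1]{Sh2}).
\item[(L)] For a semialgebraic map $g\colon U\to\R^k$, every $c$ outside a semialgebraic set of dimension less than $k$ has a neighborhood $O$ such that $g^{-1}(O)$ is semialgebraically homeomorphic over $O$ to $g^{-1}(c)\times O$~\cite{Ha}.
\end{itemize}

By (T) and (H), a compact semialgebraic pair $(X,Z)$ has a well-defined PL type. So it makes sense to say that $X$ \emph{collapses} to $Z$, written $X\searrow Z$: in some triangulation of the pair, $Z$ is reached by repeatedly removing an open simplex together with a free open facet. A set is \emph{collapsible} if it collapses to a point. We use the following facts from PL topology~\cite{RS,Ze}. A collapsible polyhedron collapses to any of its points. A collapsible PL manifold is a PL ball (Whitehead). The closure of the complement of a PL $k$-ball in a PL $k$-sphere is a PL ball (Newman).

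\begin{theorem}\label{t1}
For any $M$ and any $R'\subset R$, the preimage of every point under $\pi_{R,R'}$ is a collapsible compact semialgebraic set.
\end{theorem}

\section{Proof of Theorem~\ref{t1}}\label{s3}

We first give a criterion for collapsibility that involves only connectedness (Proposition~\ref{slices}). We then check it by a convexity argument (Proposition~\ref{conn}). By a \emph{half-space} we mean a set semialgebraically homeomorphic to $\R^{k}\times[0,\infty)$ for some $k\geq0$, or equivalently to $D\times(0,1]$ with $D$ a closed $k$-simplex. An elementary simplicial collapse removes a half-space. The next lemma is a converse; it assumes nothing about how the half-space is attached.

\begin{lemma}\label{half}
If $Z\subset X$ are compact semialgebraic sets and $X\setminus Z$ is a half-space, then $X\searrow Z$.
\end{lemma}

\begin{proof}
Identify $X\setminus Z$ with $D\times(0,1]$, and let $\varphi$ be the second coordinate, extended by $0$ on $Z$. It is continuous because the sets $D\times[\varepsilon,1]$ are compact. By (T) we may assume that $X$ is a simplicial complex and $\varphi$ is affine on simplices. Take $\varepsilon>0$ smaller than all positive values of $\varphi$ at vertices.

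By (H), the pair $(\varphi^{-1}[\varepsilon,1],\varphi^{-1}(\varepsilon))$ is PL homeomorphic to $(D\times[\varepsilon,1],D\times\{\varepsilon\})$. Thus $X\searrow N=\varphi^{-1}[0,\varepsilon]$. For each simplex $\alpha$ that meets $Z$ but is not contained in it, $\alpha\cap N$ is a convex cell with facet $\alpha\cap\varphi^{-1}(\varepsilon)$. Collapsing these cells through these facets, in order of decreasing dimension, gives $N\searrow Z$.
\end{proof}

\begin{lemma}\label{func}
Let $\varphi\colon X\to\R$ be a semialgebraic function on a nonempty compact set. If $\varphi(X)$ is connected and every nonempty level set is collapsible, then $X$ is collapsible.
\end{lemma}

\begin{proof}
By (T) we may assume that $\varphi$ is a simplicial map onto an interval with vertices $c_0<\ldots<c_k$. Put $X_j=\varphi^{-1}[c_0,c_j]$. Since $X_0$ is collapsible, it suffices to show that $X_j\searrow X_{j-1}$.

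Let $F$ be the level set over the midpoint of $[c_{j-1},c_j]$. A point over $(c_{j-1},c_j)$ is uniquely of the form $(1-t)u+tv$, where $u$ and $v$ belong to a common simplex and lie over $c_{j-1}$ and $c_j$. Sending it to $(t,\frac{u+v}2)$ identifies the open set $\varphi^{-1}(c_{j-1},c_j)$ semialgebraically with $(0,1)\times F$.

Choose an edge $[u_0,v_0]$ over $[c_{j-1},c_j]$, and collapse some triangulation of $F$ to the midpoint of this edge. Each step removes a half-space $U$ that is open in what remains of $F$. Then $(0,1)\times U$ is a half-space that is open in what remains of $X_j$. Applying Lemma~\ref{half} at each step, we get
$$
X_j\searrow X_{j-1}\cup[u_0,v_0]\cup\varphi^{-1}(c_j).
$$
Now collapse $\varphi^{-1}(c_j)$ to $v_0$, and then the edge to $u_0$.
\end{proof}

\begin{definition}
A nonempty compact semialgebraic set $Y\subset\R^N$ has \emph{connected slices} if $Y\cap\{y_1=c_1,\ldots,y_k=c_k\}$ is connected or empty for all $0\leq k\leq N$ and all $c_1,\ldots,c_k$.\footnote{Basu, Gabrielov, and Vorobjov~\cite{BGV} use a similar condition, and induction over slices, to show that graphs of monotone maps are regular cells. Our sets are usually not cells.}
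\end{definition}

\begin{prop}\label{slices}
Let $Y$ have connected slices, and let $f\colon X\to Y$ be a semialgebraic surjection from a compact set with collapsible point preimages. Then $X$ is collapsible. In particular, $Y$ is collapsible.
\end{prop}

\begin{proof}
We use induction on $N$. If $N=0$, then $X$ is a point preimage. Otherwise the function $y_1\circ f$ has connected image, since $Y$ is connected. Each of its nonempty level sets is the preimage of a set $Y\cap\{y_1=c\}\subset\R^{N-1}$ with connected slices, and is collapsible by induction. Apply Lemma~\ref{func}.
\end{proof}

\begin{prop}\label{conn}
For $M=\R^d$, every point preimage $F\subset[0,1]^R$ of $\pi_{R,R'}$ is semialgebraic and has connected slices, for any ordering of $R$.
\end{prop}

\begin{proof}
Let $F$ be the preimage of $z=(x,(\theta_e),(c_r)_{r\in R'})$. We replace distances by linear forms. For $y\in(\R^d)^n$ put
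$$
\ell_e(y)=\langle y_e,\theta_e\rangle,\qquad \lambda_{(e,f)}(y)=\frac{\ell_e(y)}{\ell_e(y)+\ell_f(y)}.
$$
For $\varepsilon>0$ let $W_\varepsilon$ be the set of $y$ that respect the pins and satisfy
$$
|y-x|<\varepsilon,\qquad |y_e|<(1+\varepsilon)\ell_e(y)\ \text{ for all }e,\qquad |\lambda_r(y)-c_r|<\varepsilon\ \text{ for }r\in R'.
$$
The first two conditions are convex. The second forces $\ell_e(y)>0$, so $y$ is a configuration and the third condition is a system of linear inequalities. Hence $W_\varepsilon$ is convex.

We have $\ell_e(y)/|y_e|=\langle\theta_e(y),\theta_e\rangle$, which tends to $1$ exactly when $\theta_e(y)\to\theta_e$. If this happens for all $e$, then $\lambda_r(y)-s_r(y)\to0$ for every ratio $r$. Therefore a sequence of configurations converges to $z$ if and only if it eventually lies in each $W_\varepsilon$, and along such a sequence $\lambda=(\lambda_r)_{r\in R}$ and $(s_r)_{r\in R}$ have the same limit points. It follows that
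$$
F=\bigcap_{\varepsilon>0}\overline{\lambda(W_\varepsilon)}.
$$
This set is semialgebraic by the Tarski-Seidenberg theorem. It is a nested intersection of nonempty compact connected sets, and so is connected.

Finally, a nonempty slice of $F$ is a point preimage of $\pi_{R,R''}$, where $R''$ is the union of $R'$ and the coordinates that were fixed. It is connected by what we have just proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Any finite subset of $M$ has a neighborhood diffeomorphic to an open subset of $\R^d$. By Lemma~\ref{inv} we may thus assume $M=\R^d$, and apply Propositions~\ref{conn} and~\ref{slices}.
\end{proof}

\section{Cube complexes as preimages}\label{s4}

Every collapsible polyhedron is PL homeomorphic to a finite CAT(0) cube complex $Q$. This is proved in~\cite{vdV} in the equivalent language of median complexes, and in the stated form in~\cite[Theorem~2]{AF}. We only need the following description of $Q$, which is the finite case of Sageev-Roller duality~\cite{Sa,Ro}.

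Each hyperplane of $Q$ divides the vertex set into two nonempty parts, its \emph{sides}. Let $H$ be the set of all sides, and let $h^*$ be the complement of $h\in H$. Send a vertex to the vector whose $h$-th coordinate is $1$ if the vertex is in $h$, and $0$ otherwise. This identifies $Q$ with the union of those faces of the cube $\{s\in[0,1]^H\mid s_h+s_{h^*}=1\}$ all of whose vertices satisfy $s_h\leq s_k$ for $h\subset k$. If $h\subsetneq k$, then $h$ and $k$ belong to different hyperplanes. So the smallest face containing $s$ has a vertex violating $s_h\leq s_k$ exactly when $s_h>0$ and $s_k<1$. Thus
\begin{equation}\label{Q}
Q=\{s\in[0,1]^H\mid s_h+s_{h^*}=1\text{ for all }h;\ \ s_h=0\text{ or }s_k=1\text{ whenever }h\subsetneq k\}.
\end{equation}

\begin{lemma}\label{weights}
For every $s\in Q$ there are numbers $w_h>0$ such that $w_h>w_k$ whenever $h\subsetneq k$, and $w_h-w_{h^*}$ is positive, zero, or negative according as $s_h=0$, $0<s_h<1$, or $s_h=1$.
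\end{lemma}

\begin{proof}
Let $\nu$ be the number of vertices of $Q$, so that $0<|h|<\nu$. In the three cases put $w_h=3\nu-|h|$, $w_h=2\nu$, and $w_h=2\nu-|h|$, respectively. These are greater than, equal to, and less than $2\nu$, which gives the required signs. Let $h\subsetneq k$. By~\eqref{Q}, either $s_h=s_k\in\{0,1\}$, or $h$ falls under an earlier case than $k$. Either way $w_h>w_k$.
\end{proof}

\begin{theorem}\label{t2}
Fix $M$. Every collapsible polyhedron is PL homeomorphic to the preimage of a point under $\pi_{R,R'}$, for some $n$ and some $R_3\subset R'\subset R$. The same holds for the compactifications lying between $Perm_n$ and $Assoc_n$.
\end{theorem}

\begin{proof}
We realize the set~\eqref{Q}, which we may assume is not a point. Take $2|H|$ unpinned points, grouped into disjoint pairs $e_h$, $h\in H$. Put
$$
R'=R_3\cup\{(e_h,e_k)\mid h\subsetneq k\},\qquad R=R'\cup\{(e_h,e_{h^*})\mid h\in H\}.
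$$
Choose distinct points $q_h\in M$, different from any pins, and a unit tangent vector at each. For the interval, take $q_h\in(0,1)$ with the vector $+1$, and number the points from left to right.

Consider sequences of configurations in which both points of $e_h$ tend to $q_h$ and $\theta_{e_h}$ tends to the chosen vector. The lengths $\mu_h=|x_{e_h}|$ can be arbitrary small positive numbers tending to $0$. All other distances have positive limits. Since the $e_h$ are disjoint, all directions and all ratios in $R_3$ converge, with limits independent of the sequence. Hence the sequences that also satisfy
\begin{equation}\label{mu}
\mu_h/\mu_k\to0\quad\text{whenever }h\subsetneq k
\end{equation}
are precisely those converging to one point $z$ of the $R'$-compactification. (Such sequences are constructed below.) The preimage $F$ of $z$ is the set of limits of the vectors $\bigl(\mu_h/(\mu_h+\mu_{h^*})\bigr)_{h\in H}$ along them. We claim that $F=Q$.

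Let $s\in F$ and $h\subsetneq k$. Then $k^*\subsetneq h^*$, so~\eqref{mu} gives
$$
\frac{\mu_h}{\mu_{h^*}}\cdot\frac{\mu_{k^*}}{\mu_k}\to0 .
$$
If $s_h>0$ and $s_k<1$, both factors would be bounded away from $0$. Hence $s\in Q$.

Conversely, let $s\in Q$ and take $w$ from Lemma~\ref{weights}. Put $\mu_h=s_h\delta^{w_h}$ if $0<s_h<1$, and $\mu_h=\delta^{w_h}$ otherwise. As $\delta\to0^+$, condition~\eqref{mu} holds and $\mu_h/(\mu_h+\mu_{h^*})\to s_h$. Hence $s\in F$.
\end{proof}

As a by-product we get a semialgebraic version of a theorem of Cohen on simplicial maps~\cite{Co}.

\begin{cor}\label{pull}
Let $f\colon X\to Y$ be a semialgebraic surjection of compact sets with collapsible point preimages. If $Y$ is collapsible, then so is $X$.
\end{cor}

\begin{proof}
By Theorem~\ref{t2} and Proposition~\ref{conn}, $Y$ is semialgebraically homeomorphic to a set with connected slices. Apply Proposition~\ref{slices}.
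\end{proof}

\section{Projections as limits of homeomorphisms}\label{s5}

\begin{theorem}\label{t3}
Every $C_n^R[M]$ is a topological manifold with boundary, with interior $C_n(M)$. If $M$ is diffeomorphic to an open subset of a closed manifold, then every $\pi_{R,R'}$ is a uniform limit of homeomorphisms. In particular, $C_n\langle M\rangle$ is then homeomorphic to $C_n[M]$.
\end{theorem}

This will follow from Theorem~\ref{t1}, a local model for the leveled compactification, and a general proposition about semialgebraic maps.

We call a semialgebraic set a \emph{PL manifold} if it is locally semialgebraically homeomorphic to a Euclidean half-space. For compact sets, (T) and (H) show that this agrees with the usual notion for a triangulation. Note that if $A\times\R^k$ is a PL manifold, then so is $A$. Indeed, the link of $(a,0)$ is the join of $S^{k-1}$ with the link of $a$ in $A$, and links of simplices in a PL sphere or ball are PL spheres or balls.

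The next lemma is a version of~\cite[Theorem~7.2]{LTV}, which is stated there without proof. The coordinates are leveled analogues of those in~\cite{Si}.

\begin{lemma}\label{chart}
The space $C_n^{R_4}[\R^d]$ is a PL manifold with interior $C_n(\R^d)$.
\end{lemma}

\begin{proof}
Fix a point $z$. As a configuration $y$ tends to $z$, every quotient $|y_e|/|y_f|$ converges in $[0,\infty]$. Let $E_0$ be the set of pairs that do not collide at $z$. The other pairs split into classes $E_1,\ldots,E_k$ of comparable lengths, numbered from longest to shortest. By the triangle inequality, each graph $E_{\geq j}=E_j\cup\ldots\cup E_k$, $j\geq 1$, on $\{1,\ldots,n\}$ is a disjoint union of complete graphs.

Choose a spanning forest of $E_{\geq k}$ and extend it successively to spanning forests of $E_{\geq k-1},\ldots,E_{\geq1}$. The edges added for $E_{\geq j}$ form a nonempty subset of $E_j$. Let $w_j$ be the tuple of vectors $y_e$ over these edges. Let $w_0$ list the position of one point from each component of $E_{\geq1}$ that has no pinned point. A component has at most one pinned point, so $(w_0,\ldots,w_k)$ are affine coordinates on the space of all $y$ respecting the pins. For $e\in E_j$, $j\geq1$, we have $y_e=\sum_{i\geq j}A_{e,i}w_i$ with linear maps $A_{e,i}$.

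On configurations put $\omega_j=w_j/|w_j|$ for $j\geq 1$, $t_1=|w_1|$, and $t_j=|w_j|/|w_{j-1}|$ for $j\geq2$. The map $(w_0,\omega,t)$ extends continuously to a neighborhood of $z$, with $t(z)=0$. Indeed, $w_0$ and $t_1$ are functions of the positions. The vector $\omega_j$ is a function of the directions and the quotients $|y_e|/|y_f|$ within $E_j$. For $j\geq 2$, $t_j$ is a function of the quotients with $e\in E_{j-1}\cup E_j$ and a fixed $f\in E_{j-1}$.

Conversely, for $e\in E_j$, $j\geq1$, we have $y_e=t_1\cdots t_j\,v_e$, where
$$
v_e=\sum_{i\geq j}t_{j+1}\cdots t_i\,A_{e,i}\,\omega_i .
$$
For $e\in E_0$ put $v_e=y_e$. All the $v_e$ are polynomial in $(w_0,\omega,t)$. They are nonzero at $z$, because for $j\geq1$ the quantity $|v_e|=|y_e|/|w_j|$ has a positive limit. Now
$$
\theta_e=\frac{v_e}{|v_e|},\qquad \frac{|y_e|}{|y_f|}=t_{i+1}\cdots t_j\frac{|v_e|}{|v_f|}\quad(f\in E_i,\ e\in E_j,\ i\leq j).
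$$
So all coordinates of the compactification are semialgebraic functions of $(w_0,\omega,t)$ near the value at $z$, in the product of a Euclidean space, spheres, and $[0,\infty)^k$. The resulting points are configurations exactly when all $t_j>0$. The two maps are mutually inverse on these dense subsets, so they are inverse local homeomorphisms.
\end{proof}

\begin{prop}\label{approx}
Let $X$ be a compact semialgebraic PL manifold, and let $f\colon X\to Y$ be a semialgebraic surjection with collapsible point preimages. Put $Y_0=f(\partial X)$ and assume that $f^{-1}(Y_0)=\partial X$. Then for every open $V\subset Y$ and every open cover $\mathcal U$ of $V$ there is a homeomorphism $h\colon f^{-1}(V)\to V$ that takes the boundary onto $V\cap Y_0$, and such that $h(x)$ and $f(x)$ always lie in a common member of $\mathcal U$.
\end{prop}

\begin{proof}
As in~\cite{Co}, we show that preimages of dual cells are balls. Since $f$ is not simplicial, the dual cells have to be chosen generically.

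By (T), assume that $(Y,Y_0)$ is a polyhedral pair. Choose a locally finite linear triangulation $L$ of $V$ in which $V\cap Y_0$ is a subcomplex $L_0$ and every closed vertex star lies in a member of $\mathcal U$. Let $b_v$ be the barycentric coordinates. For a simplex $\tau=\{v_0,\ldots,v_k\}$ consider the semialgebraic map
$$
g_\tau=\bigl(b_{v_1}/b_{v_0},\ldots,b_{v_k}/b_{v_0}\bigr)\circ f
$$
on the preimage of the open star of $\tau$. Choose numbers $c_v\in[1,2]$ so that, for every $\tau$, the conclusion of (L) holds for $g_\tau$ at $c_\tau=(c_{v_i}/c_{v_0})_i$. There are countably many simplices, so independent uniform random choices work almost surely. Put $a_v=b_v/c_v$ and $a=\max_va_v$. For $\sigma\in L$ define
$$
D_\sigma=\{y\in V\mid a_v(y)=a(y)\text{ for all }v\in\sigma\},\qquad D'_\sigma=\bigcup_{\tau\supsetneq\sigma}D_\tau,\qquad D^0_\sigma=D_\sigma\cap Y_0,
$$
and let $B_\sigma$, $B'_\sigma$, $B^0_\sigma$ be their preimages under $f$.

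The coordinates $a_v/a$, $v\notin\sigma$, identify $D_\sigma$ with the union of the cubes $[0,1]^{\tau\setminus\sigma}$, $\tau\supset\sigma$. So $D_\sigma$ is a cone on $D'_\sigma$. If $\sigma\in L_0$, then $D^0_\sigma$ is the subcone on $D'_\sigma\cap Y_0$; otherwise it is empty. Cones are collapsible. By Corollary~\ref{pull}, so are $B_\sigma$ and, for $\sigma\in L_0$, $B^0_\sigma$.

Let $x\in B_\sigma$. The vertices $v$ with $a_v(f(x))=a(f(x))$ form a simplex $\tau\supset\sigma$, of dimension $k$ say. Near $x$ the maximum is attained only at vertices of $\tau$. By the choice of $c_\tau$, a neighborhood of $x$ in $X$ is a product $A\times O$, where $O\subset\R^k$ is a neighborhood of $c_\tau=g_\tau(x)$ and $g_\tau$ is the second projection. As noted above, $A$ is a PL manifold, of dimension $\dim X-k$. Near $x$ the set $B_\sigma$ is the product of $A$ and a simplicial cone of dimension $k-\dim\sigma$ with apex $c_\tau$, and $B^0_\sigma$ is the product of $\partial A$ and this cone. The boundary of the cone corresponds to $B'_\sigma$.

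Hence $B_\sigma$ is a PL manifold of dimension $\dim X-\dim\sigma$ with boundary $B'_\sigma\cup B^0_\sigma$. For $\sigma\in L_0$, the set $B^0_\sigma$ is a PL manifold of one dimension less, with boundary $B^0_\sigma\cap B'_\sigma$. By Whitehead's theorem all these manifolds are balls.

If $\sigma\notin L_0$, the ball $B_\sigma$ is a cone on its boundary $B'_\sigma$. If $\sigma\in L_0$, then by Newman's theorem $B'_\sigma$ and $B^0_\sigma$ are complementary balls in $\partial B_\sigma$. So $B_\sigma$ is again a cone on $B'_\sigma$, with $B^0_\sigma$ the subcone on $B'_\sigma\cap\partial X$.

We now define homeomorphisms $h\colon(B_\sigma,B^0_\sigma)\to(D_\sigma,D^0_\sigma)$ by descending induction on $\dim\sigma$. The maps already defined give a homeomorphism $(B'_\sigma,B'_\sigma\cap\partial X)\to(D'_\sigma,D'_\sigma\cap Y_0)$, and we extend it by coning. These maps fit together to a bijection, because the sets $B_\sigma\setminus B'_\sigma$ partition $f^{-1}(V)$ and the sets $D_\sigma\setminus D'_\sigma$ partition $V$. It is a homeomorphism, because both covers are closed and locally finite. Finally, $h(x)$ and $f(x)$ lie in a common $D_v$, which is contained in the star of $v$.
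\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The first assertion is local over $M^n$. So by Lemma~\ref{inv} we may assume throughout that $M$ is an open subset of a closed manifold $\bar M$. By Nash's theorem~\cite{Na}, $\bar M$ can be taken to be a smooth semialgebraic submanifold of a Euclidean space. Orthogonal projections to tangent spaces give semialgebraic charts. By Lemmas~\ref{inv} and~\ref{chart}, $X=C_n^{R_4}[\bar M]$ is a compact PL manifold whose boundary is the set where two of the $x_i$ coincide.

By Theorem~\ref{t1}, Proposition~\ref{approx} applies to $\pi_{R_4,R}\colon X\to C_n^R[\bar M]$ with $V=C_n^R[M]$. This gives the first assertion.

Now let $\mathcal U$ be a cover of $C_n^{R'}[M]$ by open sets of diameter less than $\varepsilon$, in any given metric. Take a homeomorphism $h'$ approximating $\pi_{R_4,R'}$ with respect to $\mathcal U$, and a homeomorphism $h$ approximating $\pi_{R_4,R}$ with respect to $\pi_{R,R'}^{-1}\,\mathcal U$. Both $h'$ and $\pi_{R,R'}\circ h$ are within $\varepsilon$ of $\pi_{R_4,R'}$. So $h'\circ h^{-1}$ is within $2\varepsilon$ of $\pi_{R,R'}$.
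\end{proof}

\section{Categories of faces}\label{s6}

Let $\Sigma$ and $\Sigma'$ be the inner normal fans of polytopes $P,P'\subset\R^N$, with $\Sigma$ refining $\Sigma'$. We order cones by inclusion, which is reverse inclusion of faces, as in~\cite{LTV}. The poset map $\Pi\colon\Sigma\to\Sigma'$ sends $\tau$ to the cone whose relative interior contains that of $\tau$.

We realize $Perm_n$, $Cycl_n$, and $Assoc_n$ as the Minkowski sums of the coordinate simplices $\Delta_S\subset\R^{n+1}$, where $S$ runs over the nonempty subsets, cyclic intervals, and intervals of $\{1,\ldots,n+1\}$, respectively~\cite{Po}. A vector $w$ defines an ordered partition of this set, and hence a leveled tree. The three cones containing $w$ in their relative interiors record this leveled tree and its underlying $\Phi$-tree and $\Psi$-tree. So the functors $\Pi_n$, $\Pi'_n$, $\Pi''_n$ of~\cite{LTV} are instances of $\Pi$.

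\begin{theorem}\label{t4}
The preimage of every point under $|\Pi|$ is collapsible. Every collapsible polyhedron occurs in this way, with $\Sigma$ and $\Sigma'$ lying between the normal fans of $Perm_n$ and $Assoc_n$ for some $n$.
\end{theorem}

The tight span of a regular subdivision of a polytope is the dual polytopal complex. Its face poset is opposite to the poset of interior cells of the subdivision, and it is always collapsible~\cite[Theorem~35]{BJW}. We use this in the following form.

\begin{lemma}\label{tight}
Let $C\subset\R^N$ be nonempty, convex, and relatively open. The poset $\Sigma(C)$ of cones whose relative interiors meet $C$ has collapsible realization.
\end{lemma}

\begin{proof}
Choose a polytope $\Omega\subset C$ whose relative interior meets the relative interior of each cone in $\Sigma(C)$. The support function of $P$ defines a regular subdivision of $\Omega$. Its interior cells are the sets $\tau\cap\Omega$, $\tau\in\Sigma(C)$, and they are ordered in the same way as the cones. So $|\Sigma(C)|$ is the barycentric subdivision of a tight span.
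\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
We use the prismatic description of preimages from~\cite[Proposition~3.13]{LTV}. Let $z=\sum t_i\sigma_i$ lie in the open simplex $\sigma_0<\ldots<\sigma_k$ of $|\Sigma'|$. Let $F_j$ be the polyhedron of tuples $(x_0,\ldots,x_j)$, $x_i\in|\Pi^{-1}(\sigma_i)|$, whose supports together form a chain. The map $(x_i)\mapsto\sum t_ix_i$ identifies $F_k$ with $|\Pi|^{-1}(z)$.

The polyhedron $F_0$ is collapsible by Lemma~\ref{tight}, applied to the relative interior of $\sigma_0$. Consider the projection $F_j\to F_{j-1}$ and a point $(x_0,\ldots,x_{j-1})$. Let $\tau$ be the largest cone in the support of $x_{j-1}$. The preimage of the point is the realization of $\{\tau'\in\Pi^{-1}(\sigma_j)\mid\tau'\supset\tau\}$. This poset is $\Sigma(C)$, where $C$ is the intersection of the relative interior of $\sigma_j$ with a small open ball about a relative interior point of $\tau$. The set $C$ is nonempty since $\tau\subset\sigma_j$. By Lemma~\ref{tight}, Corollary~\ref{pull}, and induction, every $F_j$ is collapsible.

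For the converse take $Q$ as in~\eqref{Q} and $n=2|H|$. Label the even elements of $\{1,\ldots,n+1\}$ by $H$, and put
$$
P'=Assoc_n+\sum_{h\subsetneq k}\Delta_{\{h,k\}},\qquad P=P'+\sum_{h\in H}\Delta_{\{h,h^*\}}.
$$
Their normal fans lie between those of $Perm_n$ and $Assoc_n$. Let $C$ be the set of vectors $w$ whose minimum is attained precisely at the odd coordinates, and which satisfy $w_h>w_k$ for $h\subsetneq k$. These conditions determine the face on which $w$ is minimal in each summand of $P'$, and are determined by those faces. So $C$ is the relative interior of a cone $\sigma\in\Sigma'$.

The elements of $\Pi^{-1}(\sigma)$ correspond to the sign vectors of $(w_h-w_{h^*})_{h\in H}$ on $C$. Encode the signs $+,0,-$ by $s_h=0,\frac12,1$. For $h\subsetneq k$ we have $w_h-w_{h^*}>w_k-w_{k^*}$, so $s\in Q$. By Lemma~\ref{weights}, with the odd coordinates set to $0$, every point of $Q\cap\{0,\frac12,1\}^H$ arises. These points are the centers of the cubes of $Q$, and inclusion of cones corresponds to reverse inclusion of cubes. So the preimage of the vertex $\sigma$ is the barycentric subdivision of~$Q$.
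\end{proof}

\section{Applications}\label{s7}

\subsection{Cofinality}
Regard $\Sigma$ and $\Sigma'$ as categories, with morphisms going from a cone to its faces. The functor $\Pi$ is left cofinal if all the categories $\Pi\downarrow\sigma$ have contractible realizations. The following strengthens~\cite[Theorem~5]{LTV}.

\begin{cor}
The preimage under $|\Pi|$ of every collapsible subpolyhedron is collapsible. In particular, every $|\Pi\downarrow\sigma|$ is collapsible, and $\Pi$ is left cofinal.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{t4} and Corollary~\ref{pull}. The space $|\Pi\downarrow\sigma|$ is the preimage of $|\{\sigma'\in\Sigma'\mid\sigma'\supset\sigma\}|$, which is a cone.
\end{proof}

\subsection{Models for configuration spaces}
A topological manifold with boundary is homotopy equivalent to its interior by the inclusion. So Theorem~\ref{t3} shows that $C_n(M)\to C_n^R[M]$, and hence every $\pi_{R,R'}$, is a homotopy equivalence for all $M$. The cases $R=\emptyset$ and $R=R_3$ are due to Sinha~\cite{Si}, who introduced the spaces $C_n\langle M\rangle$ for their cosimplicial structure. The homeomorphisms of Theorem~\ref{t3} depend on choices, and we do not claim that they respect this structure.

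\end{document}
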